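\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{{\cal E}}
\newcommand{\cc}{{\bf c}}
\newcommand{\sn}{{\bf s}}
\newcommand{\diag}{\operatorname{diag}}

\title{Biernacki's problem on vanishing solutions\\
for equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the dimension of the space of solutions of $u^{(n)}=p(t)u$ that vanish at
infinity, for every $n\ge3$ and every monotone unbounded $p$. For even $n$ we also
list all the values this dimension can take without monotonicity. The main tool is
a bound for the difference of the traces of two Green functions which does not
depend on $p$.
\end{abstract}

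\tableofcontents

\section{Introduction}
\subsection{Historical remarks}

Consider the two-term equation
\begin{equation}\label{E}
u^{(n)}=p(t)u,\qquad t\ge0.
\end{equation}
The coefficient $p$ is real, locally summable and of constant sign $\sigma=\pm1$.
Let $B$ be the space of bounded real solutions, and let $Z\subset B$ consist of
those which tend to zero as $t\to\infty$. Biernacki's problem is to find $\dim Z$
when $|p|$ is large at infinity.

Let $n_-$, $n_0$, $n_+$ be the numbers of roots of $z^n=\sigma$ with negative,
zero and positive real part, and put $m=[n/2]$. We call \eqref{E} \emph{resonant}
if $n=2m$ and $\sigma=(-1)^m$. Then $n_0=2$ and $n_\pm=m-1$. In all other cases
$n_0=0$; here $n_\pm=m$ for even $n$, and $\{n_-,n_+\}=\{m,m+1\}$ for odd $n$.
Since non-real roots come in conjugate pairs, always
\begin{equation}\label{parity}
(-1)^{n_+-1}=\sigma .
\end{equation}
If $|p|\to\infty$ regularly enough, the WKB method attaches to each root $z$ a
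solution close to $|p|^{-\frac{n-1}{2n}}\exp(z\int|p|^{1/n})$. This suggests that
$\dim Z=n_-+n_0$. The difficulty of the problem is that no such regularity is
assumed.

For $u''+|p|u=0$ the prediction is false even when $|p|$ increases to infinity.
Answering a question of Biernacki, Milloux \cite{Mil} proved that $\dim Z\ge1$.
The equality $\dim Z=2$ needs an additional hypothesis, such as the regular growth
condition of Armellini, Tonelli and Sansone; see the survey \cite{Mac}.

Biernacki \cite{Bie} started the study of higher orders. He found a non-trivial
vanishing solution for $n=4$, $p<0$ and non-decreasing $|p|$. \v Svec \cite{Sv}
obtained two independent ones, assuming only that $p$ is separated from zero. The
resonant equation of order four was treated by Hastings and Lazer \cite{HL}. They
proved that if $p$ is smooth and increases to $+\infty$, then all oscillatory
solutions tend to zero, so that $\dim Z=3$. Kiguradze \cite{Kig} took up arbitrary
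$n$ by means of quadratic integral identities, which are sign-definite in the
non-resonant case. This work, together with theorems of Milloux and
Armellini--Tonelli--Sansone type, is presented in \cite[Ch.~I]{KC}.

To the best of our knowledge, two questions on resonant equations of order $n\ge6$
have remained open. Is monotonicity alone enough for $\dim Z=n_-+n_0$, as for
$n=4$, or can one dimension be lost, as for $n=2$? And what can be said without
monotonicity? We answer both.

\subsection{Setting of the problem and formulation of results}

We write $k(t)=|p(t)|^{1/n}$. The first result needs neither monotonicity nor
smoothness, and allows $p$ to tend to zero.

\begin{theorem}\label{T1}
Let $n=2m\ge4$ and $t^n|p(t)|\to\infty$ as $t\to\infty$. Then
$$
n_-\le\dim Z\le\dim B\le n_-+n_0 .
$$
Moreover, $Z$ has a subspace of dimension $n_-$ on which
$\int_0^\infty\big((u^{(m)})^2+|p|u^2\big)\,dt<\infty$.
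\end{theorem}

For monotone coefficients the WKB prediction turns out to be correct in every
order except the second.

\begin{theorem}\label{T2}
Let $n\ge3$, and let $|p|$ be non-decreasing and unbounded. Then
$$
B=Z,\qquad \dim Z=n_-+n_0 .
$$
For $u\in Z$ and $0\le i\le n-1$ we have, as $t\to\infty$,
\begin{equation}\label{rate}
u^{(i)}(t)=\begin{cases}
O\big(k(t)^{\,i-\frac{n-2}2}\big)&\text{in the resonant case};\\[2pt]
O\big(k(t)^{\,i-\frac{n-1}2}\big)&\text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

Thus in the resonant case $u=O(|p|^{\frac1n-\frac12})$. The exponent vanishes
precisely for $n=2$, which explains the exceptional role of this order. Both
theorems are optimal for resonant equations.

\begin{theorem}\label{T3}
Let $n=2m\ge4$ and $\sigma=(-1)^m$.

{\bf 1}. There are a smooth $p$ with $|p|$ non-decreasing and unbounded, and
$u\in Z$, such that
$\limsup\limits_{t\to\infty}|p(t)|^{\frac12-\frac1n}|u(t)|>0$.

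{\bf 2}. Each of the numbers $m-1$, $m$, $m+1$ equals $\dim Z$ for some smooth $p$
with $|p|\to\infty$.
\end{theorem}

\begin{remark}
The non-resonant cases of Theorems~\ref{T1} and~\ref{T2} overlap with the results
of \v Svec and Kiguradze, and we claim no priority for them. Our contribution is
the resonant case, apart from the theorem of \cite{HL}. We did not have the full
texts of \cite{Kig} and \cite{KC} at hand, so the comparison with them is to the
best of our knowledge. Odd orders without monotonicity are not treated here.
\end{remark}

Several ingredients of the proofs are classical. The positivity of compound
systems goes back to Schwarz \cite{Sch}; for its cyclic version and the related
oscillation theory see \cite{MS} and \cite{El}. The proof of Lemma~\ref{trace} is
modelled on the comparison argument for attractive particle systems \cite{Lig}.
Subsection~\ref{s24} uses Widman's hole-filling trick, and Proposition~\ref{lev}
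is a block version of the discrete Levinson theorem \cite{BL}. Everything we need
from these sources is proved below.

Section~\ref{S2} contains the proof of Theorem~\ref{T1} and introduces the
subspace of solutions used throughout. Theorem~\ref{T2} is proved in
Subsections~\ref{s31} and~\ref{s32}, and Theorem~\ref{T3} in
Subsection~\ref{s33}. Three auxiliary propositions are placed in the Appendix.

\section{Proof of Theorem~\ref{T1}}\label{S2}

The letters $C$ and $c$ denote positive constants depending on $n$ only. Constants
in $O(\cdot)$ may also depend on $p$ and on the solution. A change of $p$ on a
bounded interval does not affect our statements, so we assume that $|p|>0$
everywhere. If $u$ solves \eqref{E} and $v$ solves the adjoint equation
$v^{(n)}=(-1)^npv$, then the Lagrange bracket
$$
[u,v]=\sum_{i=0}^{n-1}(-1)^iu^{(n-1-i)}v^{(i)}
$$
does not depend on $t$. It is a non-degenerate pairing. For even $n$ the two
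equations coincide.

\subsection{The compound system}\label{s21}

In this subsection $n\ge3$ is arbitrary. The jet $x_u=(u,u',\dots,u^{(n-1)})^T$ of
a solution satisfies $x'=Ax$, where $Ae_i=e_{i-1}$ for $1\le i\le n-1$ and
$Ae_0=pe_{n-1}$. Fix $j$ such that
\begin{equation}\label{adm}
1\le j\le n-1,\qquad(-1)^{j-1}=\sigma .
\end{equation}
The space $\Lambda^j\mathbb R^n$ has the orthonormal basis
$e_I=e_{i_1}\wedge\dots\wedge e_{i_j}$, where
$I=\{i_1<\dots<i_j\}\subset\{0,\dots,n-1\}$. Put $I_0=\{0,\dots,j-1\}$. For a
matrix $K$, let $K^{[j]}$ be its extension to $\Lambda^j\mathbb R^n$ by the
Leibniz rule. The exterior product of the jets of $j$ solutions satisfies
\begin{equation}\label{comp}
w'=A^{[j]}w .
\end{equation}

Call $\alpha\in I$ \emph{movable} if $\alpha-1\notin I$, where $\alpha-1$ is taken
modulo $n$. In this case $I^\alpha$ denotes $I$ with $\alpha$ replaced by
$\alpha-1$. By \eqref{adm},
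$$
A^{[j]}e_I=\sum_{\alpha\ \text{movable in}\ I}\omega_\alpha e_{I^\alpha},
\qquad\omega_0=|p|,\qquad\omega_\alpha=1\ \text{ for }\alpha\ne0 .
$$
Moves with $\alpha\ne0$ lead from $\{n-j,\dots,n-1\}$ to any set, and from any set
to $I_0$. Moving the elements of $I_0$ one after another, we shift it cyclically,
and $j$ shifts give $\{n-j,\dots,n-1\}$. So any set can be reached from any other.
The Picard series now shows that for $t>s$ all entries of the Cauchy matrix
$\Phi(t,s)$ of \eqref{comp} are positive and increase with $|p|$.

Given solutions $u_1,\dots,u_{n-j}$, put
$\Sigma=x_{u_1}\wedge\dots\wedge x_{u_{n-j}}$ and define
$\eta(t)\in\Lambda^j\mathbb R^n$ by
$$
w\wedge\Sigma(t)=\langle w,\eta(t)\rangle\,e_0\wedge\dots\wedge e_{n-1},
\qquad w\in\Lambda^j\mathbb R^n .
$$
Since $A$ has zero trace, $\langle w(t),\eta(t)\rangle$ is constant for every
solution of \eqref{comp}. In other words,
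\begin{equation}\label{dual}
\eta(s)=\Phi(t,s)^T\eta(t).
\end{equation}
The form $\langle\cdot,\eta\rangle$ is decomposable, so the coordinates $\eta_I$
are the maximal minors of a $j\times n$ matrix.

Take for $u_1,\dots,u_{n-j}$ a basis of the solutions having a zero of order at
least $j$ at a point $T$, with orthonormal jets at $0$. For a suitable
orientation, $\eta(T)$ is a positive multiple of $e_{I_0}$, and so $\eta_I\ge0$ on
$[0,T]$. Let $T\to\infty$ along a sequence for which the bases converge. The limit
basis spans a space $S$ of solutions. Using \eqref{dual} once more, we get
\begin{equation}\label{S}
\dim S=n-j,\qquad\eta_I(t)>0\quad\text{for all $I$ and all $t\ge0$}.
\end{equation}
If $n=2m$ and $j\ge m$, the bracket of two solutions with a zero of order $j$ at
$T$ vanishes. In this case, therefore,
\begin{equation}\label{iso}
[u,v]=0\qquad\text{for }u,v\in S .
\end{equation}
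An affine increasing change of the variable $t$ multiplies the coordinates
$\eta_I$ by positive constants. Hence it preserves \eqref{S} and \eqref{iso}.

\subsection{Comparison of traces}

Let $W=(\sigma e_{n-1}e_0^T)^{[j]}$. Thus $We_I=e_{I^0}$ if $0$ is movable in $I$,
and $We_I=0$ otherwise. Fix $T$, and for $s\le T$ put
$$
N_I(s)=\frac1{\eta_I(s)}\int\limits_s^T|p(t)|\,
\langle W\Phi(t,s)e_I,\eta(t)\rangle\,dt .
$$
Although we do not use this, $N_I(s)$ is the integral of $|p|$ against the modulus
of a Green function on the diagonal. The boundary conditions at $s$ are
$u^{(i)}(s)=0$, $i\notin I$, and those at $T$ are given by $S$. These traces may be
arbitrarily large, but their differences are not.

\begin{lem}\label{trace}
For all $I$, $J$ and $0\le s\le T$ we have $|N_I(s)-N_J(s)|\le\binom nj$.
\end{lem}

\begin{proof}
For $\alpha$ movable in $I$ put
$$
r_{I,\alpha}=\omega_\alpha\frac{\eta_{I^\alpha}}{\eta_I},\qquad
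g_{I,\alpha}=N_{I^\alpha}-N_I+\delta_{\alpha0},
$$
and set $r_{I,\alpha}=0$ for other $\alpha$. Terms with undefined $g$ are omitted
in the sums below. By \eqref{dual} and the definition of $N_I$,
$$
-\eta_I'=\sum_\alpha\omega_\alpha\eta_{I^\alpha},\qquad
-(\eta_IN_I)'=\sum_\alpha\omega_\alpha\eta_{I^\alpha}
(N_{I^\alpha}+\delta_{\alpha0}).
$$
Therefore $-N_I'=\sum_\alpha r_{I,\alpha}g_{I,\alpha}$.

Let $\alpha\ne\beta$ be movable in $I$. Then $\alpha-1,\alpha,\beta-1,\beta$ are
distinct and follow each other in this cyclic order. The two moves can be made in
either order, with the same result $I^{\alpha\beta}$. The three-term Pl\"ucker
relation reads
$$
\eta_I\eta_{I^{\alpha\beta}}=\eta_{I^\alpha}\eta_{I^\beta}
+\eta_{L\cup\{\alpha-1,\alpha\}}\,\eta_{L\cup\{\beta-1,\beta\}},
\qquad L=I\setminus\{\alpha,\beta\}.
$$
By \eqref{S} it implies $r_{I^\alpha,\beta}\ge r_{I,\beta}$. We also have the
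identity $g_{I,\beta}=g_{I,\alpha}+g_{I^\alpha,\beta}-g_{I^\beta,\alpha}$.
Substituting it into the expression for $N_I'-N_{I^\alpha}'$, we obtain
$$
-g_{I,\alpha}'=
\sum_{\beta\ne\alpha}(r_{I^\alpha,\beta}-r_{I,\beta})\,g_{I^\alpha,\beta}
+\sum_{\beta\ne\alpha}r_{I,\beta}\,g_{I^\beta,\alpha}
-\Big(\sum_\beta r_{I,\beta}\Big)g_{I,\alpha}.
$$
This is a linear system with summable coefficients, and those off the diagonal are
non-negative. So it preserves non-negativity as $s$ decreases. Since
$g_{I,\alpha}(T)=\delta_{\alpha0}$, all $g_{I,\alpha}$ are non-negative on
$[0,T]$. Thus $N_I\le N_{I^\alpha}+1$. It remains to recall that any set can be
reached from any other, and fewer than $\binom nj$ moves suffice.
\end{proof}

\subsection{Estimate of the Dirichlet integral}

Until the end of this section $n=2m\ge4$ and $j=n_++n_0\in\{m,m+1\}$. Condition
\eqref{adm} holds by \eqref{parity}. So $S$ has dimension $n_-$ and satisfies
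\eqref{iso}. We shall use the identity
\begin{equation}\label{F}
F_u'=pu^2-(-1)^m(u^{(m)})^2,\qquad
F_u:=\sum_{i=0}^{m-1}(-1)^iu^{(i)}u^{(n-1-i)} .
\end{equation}
In the resonant case its right-hand side has no definite sign. The next lemma
bounds the two terms separately.

\begin{lem}\label{key}
For all $u\in S$, $s\ge0$ and $h>0$,
$$
\En(s):=\int\limits_s^\infty\big((u^{(m)})^2+|p|u^2\big)\,dt
\le Ch^{1-n}\sum_{i=0}^{n-1}h^{2i}u^{(i)}(s)^2 .
$$
\end{lem}

\begin{proof}
After a change of scale we may assume that $h=1$. Put $\rho=|x_u(s)|^2$, and
normalize $\eta$ by $\sum_I\eta_I(s)=1$. Let $w$ be the solution of \eqref{comp}
with $w(s)=\sum_Ie_I$. Then $\langle w,\eta\rangle\equiv1$.

Let $\xi=\xi_t$ be the linear form on $\mathbb R^n$ such that
$\xi_t(x_v(t))=[u,v]$ for all solutions $v$, and let $\iota_\xi$ be the
contraction with $\xi$. Both $x_u$ and $\xi$ are transported by the flow of
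$x'=Ax$. Hence
$$
\tilde w=x_u\wedge\iota_\xi w
$$
also solves \eqref{comp}. We have $|\tilde w_I(s)|\le C\rho$, and the positivity
of $\Phi$ gives
\begin{equation}\label{maj}
|\tilde w_I(t)|\le C\rho\,w_I(t),\qquad t\ge s .
\end{equation}

Since $u\in S$, we have $x_u\wedge\Sigma=0$. Therefore
$\langle\tilde w,\eta\rangle=0$, and
$$
(K^{[j]}\tilde w)\wedge\Sigma=Kx_u\wedge\iota_\xi w\wedge\Sigma
$$
for any matrix $K$. Further, $\iota_\xi\Sigma=0$ by \eqref{iso}. The product
$Kx_u\wedge w\wedge\Sigma$ has degree $n+1$ and so vanishes. Contracting it with
$\xi$, we get $Kx_u\wedge\iota_\xi w\wedge\Sigma=\xi(Kx_u)\,w\wedge\Sigma$. Thus
\begin{equation}\label{K}
\langle K^{[j]}\tilde w,\eta\rangle=\xi(Kx_u).
\end{equation}

For $K=e_ie_i^T$, relations \eqref{K} and \eqref{maj} give
$$
|u^{(i)}u^{(n-1-i)}|=\Big|\sum_{I\ni i}\tilde w_I\eta_I\Big|\le C\rho,
\qquad t\ge s .
$$
In particular, $|F_u|\le C\rho$ on $[s,\infty)$.

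For $K=\sigma e_{n-1}e_0^T$, relation \eqref{K} becomes
$\langle W\tilde w,\eta\rangle=-\sigma u^2$. Consequently,
$$
\int\limits_s^T|p|u^2\,dt=\Big|\sum_I\tilde w_I(s)\eta_I(s)N_I(s)\Big| .
$$
As $\sum_I\tilde w_I\eta_I=0$, we may replace $N_I$ by $N_I-N_{I_0}$ here. By
Lemma~\ref{trace} and \eqref{maj}, the integral does not exceed $C\rho$ for any
$T$. Now \eqref{F} gives the same bound for the integral of $(u^{(m)})^2$.
\end{proof}

\subsection{Iteration over the zeros}\label{s24}

Let $u\in S$, $u\ne0$. Take $\eps\in(0,1)$, to be chosen below, and $t_0>0$ such
that $|p(t)|\ge(2^m/(\eps t))^n$ for $t\ge t_0$. Define $t_{\nu+1}$ as the smaller
of $(1+\eps)t_\nu$ and the first zero of $u$ to the right of $t_\nu$, if there is
one. The zeros of $u$ have no finite accumulation point, so $t_\nu\to\infty$. On
each segment $J_\nu=[t_\nu,t_{\nu+1}]$ the function $u^{(n)}=pu$ keeps its sign.

Put $\Delta=[t_\nu,t_{\nu+m}]$, and let $h$ be the largest of the lengths of
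$J_\nu,\dots,J_{\nu+m-1}$. Then $h\le|\Delta|\le mh$. We claim that
\begin{equation}\label{sob}
\max_\Delta u^2\le Ch^{n-1}\big(\En(t_\nu)-\En(t_{\nu+m})\big).
\end{equation}
If all of $t_{\nu+1},\dots,t_{\nu+m}$ are zeros of $u$, then each of
$u,\dots,u^{(m-1)}$ has a zero in $\Delta$. This gives
$\max_\Delta u^2\le|\Delta|^{n-1}\int_\Delta(u^{(m)})^2$. Otherwise
$h\ge\eps t_\nu$. Since $t\le2^mt_\nu$ on $\Delta$, we then have $|p|\ge h^{-n}$
there, and \eqref{sob} follows from the Sobolev inequality
$$
\max_\Delta u^2\le Ch^{n-1}\int_\Delta\big((u^{(m)})^2+h^{-n}u^2\big)\,dt .
$$

Apply Lemma~\ref{key} and Proposition~\ref{loc}(i) at the midpoint $s$ of the
longest segment. Together with \eqref{sob} they give
$$
\En(t_{\nu+m})\le\En(s)\le Ch^{1-n}\max_\Delta u^2
\le C\big(\En(t_\nu)-\En(t_{\nu+m})\big).
$$
Hence $\En(t_\nu)=O(q^\nu)$, where $q<1$ depends only on $n$. Choose $\eps$ so
that $q_1^2:=(1+\eps)^{n-1}q<1$. Since $h\le t_0(1+\eps)^{\nu+m}$, inequality
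\eqref{sob} yields
\begin{equation}\label{geom}
\max_{J_\nu}|u|=O(q_1^\nu).
\end{equation}
Thus $S\subset Z$. With Lemma~\ref{key}, this proves the lower estimate and the
last assertion of the theorem.

Now let $v\in B$. Take a smooth function $\chi$ supported in the middle third of
$J_\nu$, such that $\int\chi=1$ and $|\chi^{(l)}|\le C|J_\nu|^{-1-l}$ for $l<n$.
Integrating by parts and using Proposition~\ref{loc}(i), we obtain
$$
|[u,v]|=\Big|\sum_{i=0}^{n-1}\int\big(\chi u^{(n-1-i)}\big)^{(i)}v\,dt\Big|
\le C|J_\nu|^{1-n}\max_{J_\nu}|u|\cdot\sup|v| .
$$
The series $\sum|J_\nu|$ diverges, so $|J_\nu|\ge\nu^{-2}$ for infinitely many
$\nu$. By \eqref{geom}, $[u,v]=0$. So $B$ annihilates $S$, and
$\dim B\le n-n_-=n_-+n_0$.\hfill$\square$

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}

In Subsections~\ref{s31} and~\ref{s32} the function $k$ is non-decreasing and
unbounded. Shifting the origin and changing $p$ on a bounded interval, we may
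assume that $k(t)=1+t$ on $[0,1)$ and $k\ge2$ on $[1,\infty)$. Introduce the
normalized jet and its norm:
$$
y_u(t)=\big(k(t)^{-i}u^{(i)}(t)\big)_{i=0}^{n-1},\qquad|u|_t=|y_u(t)| .
$$

\subsection{Uniform transversality}\label{s31}

This time we take $j=n_+$. Condition \eqref{adm} holds by \eqref{parity} and
because $n\ge3$. The space $S$ from Subsection~\ref{s21} now has dimension
$n_-+n_0$. Let $U$ be the $j$-dimensional space of solutions such that
$u^{(i)}(0)=0$ for $i\ge j$.

\begin{lem}\label{trans}
For $u\in S$, $\tilde u\in U$ and $t\ge1$ we have $|u|_t\le C|u+\tilde u|_t$. The
space of all solutions is $S\oplus U$.
\end{lem}

\begin{proof}
Fix $t$ and change the scale so that $k(t)=1$. Let $w$ be the exterior product of
the jets of a basis of $U$, oriented so that $w(0)$ is a positive multiple of
$e_{I_0}$. Then all $w_I$ are non-negative. We show that, at the point $t$,
\begin{equation}\label{dom}
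w_I\le Cw_{I_0},\qquad\eta_I\le C\eta_{I_0}\qquad\text{for all }I .
\end{equation}

On $[t-1,t]$ we have $|p|\le1$. So the entries of $\Phi(t,t-1)$ are bounded above
by $C$, and bounded below by the entries corresponding to $p=0$. The latter are
positive in the row $I_0$, since $I_0$ is reached from any set by moves with
$\alpha\ne0$. Hence $w_I(t)\le C\sum_Jw_J(t-1)\le Cw_{I_0}(t)$.

To estimate $\eta$, put
$$
M_{il}=\frac{\eta_{(I_0\setminus\{i\})\cup\{l\}}}{\eta_{I_0}}>0,
\qquad0\le i<j\le l\le n-1 .
$$
Expanding the equality $\bigwedge_{i'\in I_0\setminus\{i\}}e_{i'}\wedge
x_u\wedge\Sigma=0$, we see that $S$ is described by
\begin{equation}\label{graph}
u^{(i)}=(-1)^{j-i}\sum_{l=j}^{n-1}M_{il}u^{(l)},\qquad0\le i<j .
\end{equation}
Differentiate \eqref{graph} and use $p=(-1)^{j-1}|p|$. This gives the Riccati
system
$$
-M_{il}'=M_{i+1,l}+M_{i,l-1}-|p|M_{i,n-1}M_{0l},
$$
with the conventions $M_{jl}=\delta_{jl}$ and $M_{i,j-1}=0$. The last term is
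negative. So the sum ${\cal M}$ of all entries of $M$ satisfies
$-{\cal M}'\le1+2{\cal M}$.

By Proposition~\ref{borel}, there is $s\in[t,t+2]$ such that
$k(s)\le k\le2k(s)$ on $[s,s+1/k(s)]$. In the scale where $k(s)=1$, all entries of
$\Phi(s+1,s)$ lie between $c$ and $C$. By \eqref{dual}, all $\eta_I(s)$ are then
comparable. Returning to the scale where $k(t)=1$, we get
$M_{il}(s)\le Ck(s)^{i-l}\le C$. The Gronwall inequality gives ${\cal M}(t)\le C$.
Up to sign, the ratios $\eta_I/\eta_{I_0}$ are minors of $M$, and \eqref{dom}
follows.

By \eqref{dom}, $\langle w,\eta\rangle\ge w_{I_0}\eta_{I_0}\ge c|w||\eta|$ at $t$.
Choose orthonormal bases in the spaces of jets of $U$ and $S$ at this point. The
last inequality says that the matrix formed by these $n$ unit vectors has
determinant of modulus at least $c$. So its inverse has norm at most $C$, and the
lemma follows.
\end{proof}

\subsection{Energy estimates}\label{s32}

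Put $\theta=\frac n2$ in the resonant case and $\theta=\frac{n-1}2$ otherwise.

\begin{lem}\label{en}
Let $v$ solve \eqref{E}, and let $v^{(i)}(0)=0$ for $i\ge n_++n_0$. Then
\begin{equation}\label{low}
|v|_t\ge c\,k(t)^{-\theta}|x_v(0)|,\qquad t\ge1 .
\end{equation}
If $n$ is odd and $v\ne0$, then $v$ is unbounded.
\end{lem}

\begin{proof}
We construct a non-decreasing function $G$ such that
\begin{equation}\label{G}
G(0)\ge0,\qquad G(1)-G(0)\ge c\int_0^1v^2\,dt,\qquad
G(t)\le Ck(t)^{2\theta}|v|_t^2 .
\end{equation}
The last inequality will be clear from the definition in each case.

\paragraph{Case 1: $n=2m$, non-resonant.}
Take $G=\sigma F_v$. By \eqref{F}, $G'=|p|v^2+(v^{(m)})^2$. Also $G(0)=0$, since
$n_+=m$.

\paragraph{Case 2: $n=2m+1$.}
Take $G=\sigma\sum_{i=0}^{n-1}(-1)^iv^{(i)}v^{(n-1-i)}$. Then $G'=2|p|v^2$. If
$n_+=m$, then $G(0)=0$. If $n_+=m+1$, then $\sigma=(-1)^m$ and
$G(0)=v^{(m)}(0)^2$.

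\paragraph{Case 3: $n=2m$, resonant.}
Take
$$
G=|p|v^2+Q,\qquad Q=(-1)^m\sum_{i=1}^{n-1}(-1)^iv^{(i)}v^{(n-i)} .
$$
We have $Q'=-2|p|vv'$. Hence $G(t)-G(s)=\int_s^tv^2\,d|p|$, where the integral is
of Riemann--Stieltjes type. Since $v^{(i)}(0)=0$ for $i>m$, we get
$Q(0)=v^{(m)}(0)^2$. So \eqref{G} holds by our choice of $k$ on $[0,1)$.

\medskip
In all cases \eqref{G} and Proposition~\ref{loc}(ii) give
$G(t)\ge c|x_v(0)|^2$ for $t\ge1$, and \eqref{low} follows.

Now let $n$ be odd and $v\ne0$. Given $t\ge1$, take $s$ from
Proposition~\ref{borel} and put $J=[s,s+1/k(s)]$. By Proposition~\ref{loc}(ii),
$$
\int_J|p|v^2\,dt\ge c\,k(s)^{n-1}|v|_s^2\ge c\,G(s).
$$
Therefore $G(t+3/k(t))\ge(1+c)G(t)$. Define $\tau_0=1$ and
$\tau_{\nu+1}=\tau_\nu+3/k(\tau_\nu)$. Then $G(\tau_\nu)$ grows at least
geometrically.

Suppose that $v$ is bounded. Proposition~\ref{loc}(ii) on $[t-1/k(t),t]$ gives
$|v|_t=O(1)$, whence $G=O(k^{n-1})$. So $k(\tau_\nu)$ also grows at least
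geometrically. Then $\tau_\nu$ has a finite limit, and $k$ is unbounded on a
bounded interval. This is impossible.
\end{proof}

Now we prove Theorem~\ref{T2}. Let $V$ be the space of solutions of the adjoint
equation such that $v^{(i)}(0)=0$ for $i\ge n-j$. Evaluating the bracket at $0$,
we see that $V$ is the annihilator of $U$. The adjoint equation has the form
\eqref{E}, with the same $k$ and $\theta$ and with $n_+$ and $n_-$ interchanged.
Since $n-j=n_-+n_0$, estimate \eqref{low} holds for all $v\in V$.

In terms of normalized jets,
$$
[u,v]=k(t)^{n-1}\sum_{i=0}^{n-1}(-1)^i(y_u)_{n-1-i}(y_v)_i ,
$$
and the matrix of the bilinear form given by the sum is orthogonal. So for
$u\in S$, Lemma~\ref{trans}, duality and \eqref{low} give
$$
|u|_t\le C\min_{\tilde u\in U}|u+\tilde u|_t
=Ck(t)^{1-n}\max_{v\in V\setminus\{0\}}\frac{|[u,v]|}{|v|_t}
\le Ck(t)^{1-n+\theta}|x_u(0)| .
$$
This is \eqref{rate} for $u\in S$. As $n\ge3$, the exponent $1-n+\theta$ is
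negative, and therefore $S\subset Z$.

It remains to show that $B\subset S$. For even $n$ this follows from
Theorem~\ref{T1}, which gives $\dim B\le\dim S$. For odd $n$, every solution
outside $S$ is the sum of an element of $S$ and a non-zero element of $U$. The
latter is unbounded by Lemma~\ref{en}.\hfill$\square$

\subsection{Examples}\label{s33}

Let $n=2m\ge4$ and $\sigma=(-1)^m$. Denote by $A_0$ the matrix $A$ for
$p\equiv\sigma$. It is orthogonal, and its eigenvalues are the roots of
$z^n=\sigma$. Let $H_0$, $H_-$, $H_+$ be its real invariant subspaces corresponding
to the roots with zero, negative and positive real part. The plane $H_0$ is
spanned by
$$
\cc=(1,0,-1,0,\dots)^T,\qquad\sn=(0,1,0,-1,\dots)^T,
$$
and $e^{tA_0}$ rotates it by the angle $t$. Put $D=\diag(0,1,\dots,n-1)$. The
compression of $D$ to $H_0$ has the matrix $\diag(m-1,m)$ in the basis $\cc,\sn$.

Take sequences $k_\nu\to\infty$ and $\phi_\nu$, defined for large $\nu$, and put
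$$
\delta_\nu=\log(k_{\nu+1}/k_\nu),\qquad\gamma_\nu=\phi_{\nu+1}-\phi_\nu .
$$
In all our examples $\delta_\nu$ and $\gamma_\nu$ are $O(\nu^{-1})$, their
differences are $O(\nu^{-2})$, and $\sum1/k_\nu=\infty$. We cover a half-line by
consecutive cells $[t_\nu,t_{\nu+1})$, each consisting of two intervals. The first
has length $\frac\pi{2k_\nu}$, and $k=k_\nu$ on it. The second has length
$\frac{3\pi}{2k_\nu}e^{-\gamma_\nu}$, and $k=k_\nu e^{\gamma_\nu}$ on it. To the
left of the first cell $k$ is constant, and $p=\sigma k^n$ everywhere.

The vectors $z_\nu=y_u(t_\nu)$ satisfy $z_{\nu+1}=T_\nu z_\nu$, where
$$
T_\nu=e^{-(\delta_\nu-\gamma_\nu)D}\,e^{\frac{3\pi}2A_0}\,
e^{-\gamma_\nu D}\,e^{\frac\pi2A_0}=T+R_\nu+O(\nu^{-2}),
$$
$$
T=e^{2\pi A_0},\qquad
R_\nu=-(\delta_\nu-\gamma_\nu)DT-\gamma_\nu e^{\frac{3\pi}2A_0}De^{\frac\pi2A_0}.
$$
To make $p$ smooth, replace each jump by a monotone transition on a short interval
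to its left. If these intervals are short enough, $T_\nu$ changes by
$O(\nu^{-2})$, and the last expansion persists.

The compression of $R_\nu$ to $H_0$ is
$\diag(-(m-1)\delta_\nu-\gamma_\nu,\,-m\delta_\nu+\gamma_\nu)$. So we can apply
Proposition~\ref{lev} with
$$
a_\nu=k_\nu^{1-m}e^{-\phi_\nu},\qquad b_\nu=k_\nu^{-m}e^{\phi_\nu},
$$
provided that $\nu^{-1/3}\le e^{2\phi_\nu}/k_\nu\le\nu^{1/3}$ for large $\nu$. This
holds in each of the examples. We obtain solutions $u_1$ and $u_2$ of \eqref{E}
with
$$
y_{u_1}(t_\nu)=a_\nu(\cc+o(1)),\qquad y_{u_2}(t_\nu)=b_\nu(\sn+o(1)).
$$
We also obtain an $(m-1)$-dimensional space $Y$ of solutions such that $|z_\nu|$
grows at least geometrically for each of its non-zero elements. Finally, by the
Gronwall inequality and Proposition~\ref{loc}(ii), for any solution
$$
\max_{[t_\nu,t_{\nu+1}]}|u|\asymp|z_\nu|,\qquad
\int_{t_\nu}^{t_{\nu+1}}|p|u^2\,dt\asymp k_\nu^{n-1}|z_\nu|^2 .
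$$

\paragraph{Example 1: $k_\nu=\nu^{1/3}$, $\phi_\nu=0$.}
Here $|p|$ is non-decreasing, $u_1\in Z$, and $k(t_\nu)^{m-1}u_1(t_\nu)\to1$. This
proves the first part of Theorem~\ref{T3}. By Theorem~\ref{T2}, $\dim Z=m+1$.

\paragraph{Example 2: $k_\nu=\log\nu$, $\phi_\nu=\frac18\log\nu$.}
Here $a_\nu\to0$, while $b_\nu\to\infty$ at most polynomially. So the
$m$-dimensional space $Y\oplus\mathbb Ru_2$ has no non-zero bounded elements, and
$\dim Z\le m$. On the other hand, $u_1\in Z$ and
$$
\int_0^\infty|p|u_1^2\,dt\asymp\sum_\nu\nu^{-1/4}\log\nu=\infty .
$$
Thus $u_1$ lies outside the $(m-1)$-dimensional subspace of $Z$ given by
Theorem~\ref{T1}. Hence $\dim Z=m$.

\paragraph{Example 3: $k_\nu=\log\nu$, $\phi_\nu=\frac18\log\nu\cdot\sin\log\log\nu$.}
Now both $a_\nu$ and $b_\nu$ are unbounded and grow at most polynomially. For large
$\nu$,
$$
|\lambda_1u_1+\lambda_2u_2|_{t_\nu}\ge c(|\lambda_1|a_\nu+|\lambda_2|b_\nu).
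$$
So the $(m+1)$-dimensional space $Y\oplus\mathbb Ru_1\oplus\mathbb Ru_2$ has no
non-zero bounded elements. Therefore $\dim Z\le m-1$, and equality holds by
Theorem~\ref{T1}.\hfill$\square$

\section{Appendix}

Here we prove the three facts quoted above. The first one bounds the derivatives
of a function by the function itself.

\begin{prop}\label{loc}
Let $J$ be a segment of length $h$, let $u\in W^n_1(J)$, and let $0\le i<n$.

{\rm(i)} If $u^{(n)}$ keeps its sign on $J$, then $h^i|u^{(i)}|\le C\max_J|u|$ on
the middle third of $J$.

{\rm(ii)} If $|u^{(n)}|\le(2/h)^n|u|$ on $J$, then
$h^{2i}(u^{(i)})^2\le Ch^{-1}\int_Ju^2$ on $J$.
\end{prop}

\begin{proof}
We may assume that $h=1$. Let $J'$ be $J$ or its middle third. The Taylor formula
and the equivalence of norms on polynomials of degree less than $n$ give
$$
\max_{J'}|u^{(i)}|\le C\int_{J'}\big(|u|+|u^{(n)}|\big)\,dt .
$$
This implies (ii). For (i), fix a smooth $\chi\ge0$ supported inside $J$ and equal
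to $1$ on the middle third $J'$. Then
$$
\int_{J'}|u^{(n)}|\le\Big|\int\chi u^{(n)}\Big|=\Big|\int\chi^{(n)}u\Big|
\le C\max_J|u| .\qedhere
$$
\end{proof}

The next statement is a form of Borel's lemma on monotone functions.

\begin{prop}\label{borel}
Let $k$ be positive, finite and non-decreasing on $[t,\infty)$. Then there is
$s\in[t,t+2/k(t)]$ such that $k(s+1/k(s))\le2k(s)$.
\end{prop}

\begin{proof}
Put $s_0=t$ and $s_{\nu+1}=s_\nu+1/k(s_\nu)$. As long as the required inequality
fails at $s_0,\dots,s_{\nu-1}$, we have $k(s_\nu)\ge2^\nu k(t)$ and
$s_\nu\le t+2/k(t)$. Since $k(t+2/k(t))$ is finite, it cannot fail at all the
points $s_\nu$.
\end{proof}

The last statement gives the asymptotics used in the examples.

\begin{prop}\label{lev}
Let $\mathbb R^n=H_0\oplus H_-\oplus H_+$ be an orthogonal decomposition, invariant
under an invertible matrix $T$. Suppose that $H_0$ has an orthogonal basis
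$\cc,\sn$, that $T=1$ on $H_0$, and that $\|T|_{H_-}\|<1$,
$\|T^{-1}|_{H_+}\|<1$. Let $T_\nu$ be invertible matrices with
$$
T_\nu=T+R_\nu+O(\nu^{-2}),\qquad R_\nu=O(\nu^{-1}),\qquad
R_{\nu+1}-R_\nu=O(\nu^{-2}).
$$
Assume that the compression of $R_\nu$ to $H_0$ is
$\diag\big(\log\frac{a_{\nu+1}}{a_\nu},\log\frac{b_{\nu+1}}{b_\nu}\big)$, where
$a_\nu,b_\nu>0$ and $\nu^{-1/3}\le b_\nu/a_\nu\le\nu^{1/3}$ for large $\nu$.

Then the equation $z_{\nu+1}=T_\nu z_\nu$ has solutions $a_\nu(\cc+o(1))$ and
$b_\nu(\sn+o(1))$. It also has a space of solutions of dimension $\dim H_+$ whose
non-zero elements grow at least geometrically.
\end{prop}

\begin{proof}
Let $P_\pm$ be the orthogonal projections onto $H_\pm$. Since $T_\nu\to T$, for
large $\nu$ the matrix $T_\nu$ preserves the cone $|P_+z|\ge|z-P_+z|$. On this cone
it multiplies $|P_+z|$ by at least a fixed number greater than $1$. So the
solutions with $z_{\nu_1}\in H_+$, where $\nu_1$ is large, form the required
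space.

The three blocks of $T$ have disjoint spectra. Hence there is a matrix $X_\nu$,
depending linearly on $R_\nu$, such that $R_\nu+TX_\nu-X_\nu T$ is the block
diagonal part of $R_\nu$. The substitution $z_\nu=a_\nu(1+X_\nu)\psi_\nu$ gives
$\psi_{\nu+1}=(L_\nu+E_\nu)\psi_\nu$, where $E_\nu=O(\nu^{-2})$ and
$$
L_\nu=\diag\Big(1,\ \frac{b_{\nu+1}a_\nu}{b_\nu a_{\nu+1}},\
T|_{H_-}+O(\nu^{-1}),\ T|_{H_+}+O(\nu^{-1})\Big).
$$
For large $\nu_1$ define $\Psi_{\nu_1}=1$ and $\Psi_{\nu+1}=L_\nu\Psi_\nu$.
Consider the equation
$$
\psi_\nu=\cc+\sum_{\nu_1\le\mu<\nu}\Psi_\nu\Psi_{\mu+1}^{-1}P_-E_\mu\psi_\mu
-\sum_{\mu\ge\nu}\Psi_\nu\Psi_{\mu+1}^{-1}(1-P_-)E_\mu\psi_\mu,
\qquad\nu\ge\nu_1 .
$$
In the first sum $\|\Psi_\nu\Psi_{\mu+1}^{-1}P_-\|\le q^{\nu-\mu-1}$ with some
$q<1$. In the second one
$\|\Psi_\nu\Psi_{\mu+1}^{-1}(1-P_-)\|=O((\nu\mu)^{1/3})$. So both sums are
$O(\nu^{-1/3})\sup_\mu|\psi_\mu|$, uniformly in $\nu_1$. If $\nu_1$ is large, the
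right-hand side is a contraction on bounded sequences. Its fixed point solves the
recurrence and tends to $\cc$. The second solution is obtained by interchanging
$(a_\nu,\cc)$ and $(b_\nu,\sn)$.
\end{proof}

\end{document}
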